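\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsT}{\boldsymbol{T}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Melting crystal models of arbitrary rank\\
and their extended Toda structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki obtained the deformed 4D $U(1)$ Nekrasov function as a limit of the
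melting crystal model and deduced that it is a tau function of the 1D Toda
hierarchy. We extend this result to every rank $N$, to all logarithmic flows and
to finite radius of the fifth dimension. The $U(N)$ model is deformed both by
external potentials and by reparametrizations of the lattices that carry its
particles. The deformed 5D and 4D partition functions are then equal after an
explicit change of the coupling constants. Their discrete Fourier transforms
satisfy the Hirota equations of the extended Toda hierarchy, with $N$ families of
logarithmic flows, and also solve the Ablowitz--Ladik hierarchy. The 5D partition
function is identified with the all-genus, full descendant, equivariant
Gromov--Witten potential of a Calabi--Yau $A_{N-1}$-fibration over $\CC\PP^1$, for
example local $\CC\PP^1\times\CC\PP^1$. The recently proved equivalence of
$\CC\PP^1$ and the anti-diagonal resolved conifold is a special case of rank one.
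\end{abstract}

\section{Introduction}

The instanton sum of 5D supersymmetric $U(1)$ gauge theory on $\RR^4\times S^1$
can be read as a model of random plane partitions, known as the melting crystal
\cite{ORV}. Nakatsu and Takasaki \cite{NT} coupled it to external potentials and
showed that the resulting function $Z(\bst,s)$ solves the 1D Toda hierarchy.
Takasaki \cite{T17} then found a change of the coupling constants under which
$Z(\bst,s)$ has a limit as the radius $R$ of $S^1$ tends to $0$. The limit
$Z_{\mathrm{4D}}(\bsT,s)$ generates the stationary Gromov--Witten invariants of
$\CC\PP^1$, and it inherits the bilinear equations of the Toda hierarchy. This
result is restricted in three ways. The gauge group is $U(1)$. The two theories
are compared only at $R=0$. Lastly, as noted in \cite{T17}, the descendants of the
unit class, which give the logarithmic flows of the extended Toda hierarchy
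\cite{CDZ}, are absent.

In rank one much more is known. The full descendant potential of $\CC\PP^1$ is a
tau function of the extended Toda hierarchy \cite{DZ,Getzler}. Nekrasov
\cite{Nek09} derived an explicit formula for it from the Virasoro constraints of
Okounkov and Pandharipande \cite{OP}. Brini \cite{Brini} conjectured that the
resolved conifold with the anti-diagonal torus action is governed by the
Ablowitz--Ladik hierarchy. That hierarchy also occurs in a modified melting crystal
model \cite{T13}, and an extension of it is a reciprocal transform of the extended
Toda hierarchy \cite{LQZ}. The closest result to ours is due to Xiong, Yu and Zhou
\cite{XYZ}. Using topological recursion, they proved the conjecture of Liu, Yang,
Zhang and Zhou \cite{LYZZ} that the descendant potentials of this conifold and of
$\CC\PP^1$ agree in all genera, up to an affine change of variables and a quadratic
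term.

Less is known in higher rank. Nekrasov and Okounkov \cite{NO} related the dual
$U(N)$ partition function to the ordinary Toda hierarchy. Marshakov and Nekrasov
\cite{MN} treated the external potentials in the quasiclassical limit. In the same
limit, Marshakov \cite{Mar} proposed a nonabelian version of the extended Toda
hierarchy. The equality of Nekrasov functions with Gromov--Witten partition
functions of $A_{N-1}$-fibrations is well known when there are no descendants
\cite{IKP,Zhou}. Descendant invariants of toric Calabi--Yau threefolds can be
computed by topological recursion \cite{FLYZ}, whose non-perturbative completion is
KP integrable \cite{ABDKS}. To our knowledge, none of these works gives the
logarithmic flows in all genera for $N\ge2$, or a sum over partitions for the full
descendant potential.

In this paper we remove the three restrictions together. We define a $U(N)$
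partition function $Z^R(f,V)$ that depends on $N$ potentials $V_\alpha$ and on $N$
functions $f_\alpha$ that deform the lattices of particle positions. For every
$N\ge1$ we prove the following statements, as identities of formal series.
\begin{itemize}
\item The 5D function $Z^R$ equals the 4D function $Z^0$ after an explicit linear
change of $(f,V)$ (Theorem \ref{thm-54}).
\item The dual partition function is a tau function of the extended Toda hierarchy,
and each $f_\alpha$ carries a full family of logarithmic flows (Theorem
\ref{thm-ETH}). The background potentials are arbitrary, so fundamental matter and
Chern--Simons terms are allowed. The 5D dual partition function also solves the
Ablowitz--Ladik hierarchy (Theorem \ref{thm-AL}).
\item Up to an explicit prefactor, $Z^R$ is the total descendant potential of any
toric Calabi--Yau $A_{N-1}$-fibration over $\CC\PP^1$, equivariant for the fibrewise
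Calabi--Yau action (Theorem \ref{thm-GW}).
\end{itemize}
The Toda theorem of \cite{T17} and the anti-diagonal theorem of \cite{XYZ} are
special cases with $N=1$. So is Brini's conjecture, with the Ablowitz--Ladik
hierarchy understood as the reduction of the 2D Toda hierarchy found in \cite{BCR}.

We borrow three ideas. Treating the descendants of the unit by integrating the
Virasoro constraints is due to Nekrasov \cite{Nek09}. Our bilinear equations come
from a pairwise cancellation of poles, like Nekrasov's equations for discrete log
gases \cite{BGG}. Our localization argument adapts the analysis of unbroken chains
in \cite{OPHilb}.

Section 2 defines the model, and Section 3 compares its 5D and 4D versions.
Section 4 derives the bilinear equations. Section 5 gives the Gromov--Witten
interpretation, and Section 6 summarizes the results and their limits. The formula
for $\CC\PP^1$ that is needed in Section 5 is proved in the Appendix.

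\section{Melting crystal model on deformed lattices}

\subsection{Maya diagrams and regularized sums}

Let $\bbA$ be the ring of complex formal power series in $\hbar$ and in countably
many other variables, which we call \emph{small parameters}. Let $\mathfrak m$ be
its maximal ideal. A \emph{germ} at $a\in\CC$ is an element of $\bbA[[y-a]]$. A germ
$f$ is a \emph{lattice coordinate} if $f(a)\in\mathfrak m$ and
$f'(a)\notin\mathfrak m$. The inverse function of $u=f(y)$ is always written
$y=g(u)$. The particles will sit at the points $g(\hbar m)$, $m\in\ZZ+1/2$.

We shall exponentiate elements of $\hbar^{-2}\bbA$. A factor
$e^{c/\hbar^2+c'/\hbar}$ with $c,c'\in\CC$ is kept as a symbol that obeys the law of
exponents. The remaining factor is expanded in the small parameters, with Laurent
series in $\hbar$ as coefficients. Translations of parameters by multiples of $\hbar$
are made in the exponent.

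The Maya diagram of a partition $\lambda$ with charge $n\in\ZZ$ is the set
$M=\{\lambda_i-i+1/2+n\mid i\ge1\}$. Diagrams of charge $0$ are identified with
partitions. Define a linear functional $\mu_M$ on $\bbA[[u]]$ by
\[
 \mu_M(e^{zu})=\hbar z\,e_M(z),\qquad e_M(z)=\sum_{m\in M}e^{\hbar mz},
\]
where the geometric tail is summed, so that $e_\emptyset(z)=1/(2\sinh(\hbar z/2))$.
Then $\mu_M(u^k)\in\CC\hbar^k$, and
\begin{gather}
 \mu_M(1)=1,\quad \mu_M(u)=\hbar n,\quad
 \mu_M(u^2)=\hbar^2(2|\lambda|+n^2-1/12),\label{mu1}\\
 \mu_{M\cup\{m\}}(F)=\mu_M(F)+\hbar F'(\hbar m)\quad(m\notin M),\label{mu2}\\
 \mu_{M+1}(F(u))=\mu_M(F(u+\hbar)).\label{mu3}
\end{gather}
For a lattice coordinate $f$ at $a$, a germ $F(y)$ and a symmetric germ $K(y,y')$, put
\begin{align*}
 \rho_M(F)&=\mu_M\Bigl(\int_a^{g(u)}F\,df\Bigr),\\
 E_M(K)&=-\frac12(\mu_M\otimes\mu_M)
 \Bigl(\int_{g(u)}^{g(u')}\!\!\int_{g(u)}^{g(u')}K(y,y')\,df(y)\,df(y')\Bigr).
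\end{align*}
These are regularized one-body and two-body sums over the particles. They do not
depend on the choice of the local coordinate $y$. By (\ref{mu3}), replacing $f$ by
$f-\hbar$ has the same effect on them as replacing $M$ by $M+1$. By (\ref{mu1}),
\begin{equation}
 \rho_M(1)=\hbar n-f(a).\label{rho1}
\end{equation}

\begin{lemma}
We have
\begin{equation}
 E_M(K)=(\rho_M\otimes\rho_M)(K)-2\rho_M\Bigl(\int_a^yK(y,y')\,df(y')\Bigr).
 \label{E-rho}
\end{equation}
If $m\notin M$ and $\xi=g(\hbar m)$, then
\begin{align}
 \rho_{M\cup\{m\}}(F)&=\rho_M(F)+\hbar F(\xi),\label{rho-add}\\
 E_{M\cup\{m\}}(K)&=E_M(K)+2\hbar\,\mu_M\Bigl(\int_\xi^{g(u)}K(\xi,y)\,df(y)\Bigr)
 +\hbar^2K(\xi,\xi).\label{E-add}
\end{align}
\end{lemma}

\begin{proof}
Let $P(u,u')=\int_a^{g(u)}\int_a^{g(u')}K\,df\,df$. Then $E_M(K)$ is the value of
$\mu_M\otimes\mu_M$ on $P(u,u')-\frac12P(u,u)-\frac12P(u',u')$. By symmetry of $K$,
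\[
 P(u,u)=2\int_a^{g(u)}\Bigl(\int_a^yK(y,y')\,df(y')\Bigr)df(y).
\]
Since $\mu_M(1)=1$, this gives (\ref{E-rho}). The other two identities follow by
applying (\ref{mu2}) in each variable.
\end{proof}

\subsection{Partition functions}

For $R\in\CC$ let $\sigma(y)=(2/R)\sinh(Ry/2)$, with $\sigma(y)=y$ if $R=0$. Choose
base points $a_1,\ldots,a_N$ with $\sigma(a_\alpha-a_\beta)\ne0$ for
$\alpha\ne\beta$. The \emph{data} $(f,V)$ consist of a lattice coordinate $f_\alpha$
and a germ $V_\alpha$ at each $a_\alpha$. Fix branches of
\[
 K_\alpha(y,y')=\log\frac{\sigma(y-y')}{f_\alpha(y)-f_\alpha(y')},\qquad
 G_{\alpha\beta}(y,y')=G_{\beta\alpha}(y',y)=\log\bigl(\sigma(y-y')^2\bigr)
\]
at $(a_\alpha,a_\alpha)$ and $(a_\alpha,a_\beta)$ respectively.

Let $\bM=(M_1,\ldots,M_N)$ be Maya diagrams with partitions $\lambda_\alpha$ and
charges $n_\alpha$. Write $\rho_\alpha,E_\alpha$ for the functionals of
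$(M_\alpha,f_\alpha)$. The Boltzmann weight is
\begin{multline}
 W^R_{\bM}(f,V)=\prod_\alpha w_{M_\alpha}\cdot\exp\frac1{\hbar^2}\Bigl(
 \sum_\alpha\rho_\alpha(V_\alpha)+\sum_\alpha E_\alpha(K_\alpha)\\
 +\sum_{\alpha<\beta}(\rho_\alpha\otimes\rho_\beta)(G_{\alpha\beta})\Bigr),
 \label{weight}
\end{multline}
where
\[
 w_M=\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^2\hbar^{-2|\lambda|}
 Q^{|\lambda|+n^2/2}.
\]
The partition function and the dual partition functions are
\[
 Z^R(f,V)=\sum_{n_1=\cdots=n_N=0}W^R_{\bM},\qquad
 Z^R_s(f,V)=\sum_{n_1+\cdots+n_N=s}W^R_{\bM}\quad(s\in\ZZ).
\]
Each power of $Q^{1/2}$ receives finitely many terms. By (\ref{mu3}), the second
function is a discrete Fourier transform of the first:
\begin{equation}
 Z^R_s(f,V)=\sum_{n_1+\cdots+n_N=s}Q^{(n_1^2+\cdots+n_N^2)/2}\,Z^R(f-\hbar\bn,V).
 \label{Fourier}
\end{equation}
The constant terms of the $V_\alpha$ serve as Fourier variables, by (\ref{rho1}).
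If $N=1$ the sum has one term.

\subsection{Undeformed lattices}

When the lattices are not deformed, $Z^R$ is the $U(N)$ Nekrasov function in the
self-dual background, with external potentials.

\begin{lemma}\label{lem-Nek}
Let $f_\alpha=y-a_\alpha$ and
$V_\alpha=\Phi_\alpha-\sum_{\beta\ne\alpha}\int_{a_\alpha}^yG_{\alpha\beta}(y',a_\beta)\,dy'$.
If all charges vanish, then
\begin{multline*}
 \frac{W^R_{\bM}}{W^R_{\boldsymbol\emptyset}}
 =\prod_{\alpha}Q^{|\lambda_\alpha|}\prod_{\alpha,\beta}\prod_{(i,j)\in\lambda_\alpha}
 \sigma\bigl(a_\alpha-a_\beta+\hbar h_{\lambda_\alpha\lambda_\beta}(i,j)\bigr)^{-2}\\
 \times\exp\frac1\hbar\sum_{\alpha,i}\Bigl(
 \Phi_\alpha\bigl(a_\alpha+\hbar(\lambda_{\alpha,i}-i+\tfrac12)\bigr)
 -\Phi_\alpha\bigl(a_\alpha+\hbar(-i+\tfrac12)\bigr)\Bigr),
\end{multline*}
where $h_{\lambda\nu}(i,j)=\lambda_i+{}^{\mathrm t}\nu_j-i-j+1$.
\end{lemma}

\begin{proof}
The kernels are now power series in $u-u'$, so it is enough to evaluate the
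functionals on exponentials. The definitions give
\[
 \rho_\lambda(e^{zu})=\hbar e_\lambda(z)-z^{-1},\qquad
 E_\lambda(\cosh z(u-u'))=\hbar^2e_\lambda(z)e_\lambda(-z)+z^{-2}.
\]
In $(\rho_\alpha\otimes\rho_\beta)(e^{z(u-u')})$, the terms containing $z^{-1}$
cancel, up to a constant, against the integrals in $V_\alpha$ and $V_\beta$. The
result now follows from (\ref{rho-add}) and the standard character formula
\cite{NY}
\[
 e_\lambda(z)e_\nu(-z)-e_\emptyset(z)e_\emptyset(-z)
 =-\sum_{\square\in\lambda}e^{\hbar zh_{\lambda\nu}(\square)}
  -\sum_{\square\in\nu}e^{-\hbar zh_{\nu\lambda}(\square)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-crystal}
Take $N=1$, $a_1=0$, $q=e^{-R\hbar}$ and
\[
 f=y,\qquad V=\frac{Ry^2}2+\hbar\sum_{k\ge1}t_kq^{k/2}e^{-kRy}.
\]
By the hook formula, $Z^R_s(f,V-\hbar sRy)$ and the function $Z(\bst,s)$ of
\cite{NT,T17} agree when each is divided by its term with $\lambda=\emptyset$. The
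parameter called $Q$ there is our $R^2Q$. In the same way, $R=0$ and polynomial
potentials give $Z_{\mathrm{4D}}(\bsT,s)$. For any $N$, a Chern--Simons term adds a
multiple of $Ry^2$ to $\Phi_\alpha$. A fundamental multiplet of generic mass
$\mathsf m$ adds a solution of
$\Phi(y+\hbar/2)-\Phi(y-\hbar/2)=\hbar\log\sigma(y+\mathsf m)$.
\end{remark}

\section{Equivalence of 5D and 4D models}

Let $R\ne0$ and $v=\varphi(y)=c-e^{-Ry}/R$, where $c$ is any constant. Then
\begin{equation}
 \varphi(y)-\varphi(y')=e^{-R(y+y')/2}\sigma(y-y').\label{phi-sigma}
\end{equation}
Hence the points $b_\alpha=\varphi(a_\alpha)$ are distinct. Given data $(f,V)$, define
data $(\hat f,\hat V)$ at these points by
\begin{equation}
\begin{aligned}
 \hat f_\alpha(\varphi(y))&=f_\alpha(y),\\
 \hat V_\alpha(\varphi(y))&=V_\alpha(y)-R\int_{a_\alpha}^y(y+y')\,df_\alpha(y')
 -Ry\sum_{\beta=1}^Nf_\beta(a_\beta).
\end{aligned}\label{hat}
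\end{equation}
This map is linear and invertible.

\begin{theorem}\label{thm-54}
If $\bM$ has total charge $s$, then
$W^R_{\bM}(f,V-\hbar sRy)=W^0_{\bM}(\hat f,\hat V)$, with the branches matched by
(\ref{phi-sigma}). In particular,
\[
 Z^R(f,V)=Z^0(\hat f,\hat V),\qquad Z^R_s(f,V-\hbar sRy)=Z^0_s(\hat f,\hat V).
\]
\end{theorem}

\begin{proof}
The functionals $\rho_\alpha$ and $E_\alpha$ are the same on both sides. By
(\ref{phi-sigma}), the 5D kernels $K_\alpha$ and $G_{\alpha\beta}$ exceed the 4D
kernels by $R(y+y')/2$ and $R(y+y')$. By (\ref{E-rho}), these differences contribute
\[
 R\Bigl(\sum_\beta\rho_\beta(1)\Bigr)\Bigl(\sum_\alpha\rho_\alpha(y)\Bigr)
 -R\sum_\alpha\rho_\alpha\Bigl(\int_{a_\alpha}^y(y+y')\,df_\alpha(y')\Bigr)
\]
to the bracket in (\ref{weight}). By (\ref{rho1}),
$\sum_\beta\rho_\beta(1)=\hbar s-\sum_\beta f_\beta(a_\beta)$. The contribution
therefore changes $V-\hbar sRy$ into $\hat V\circ\varphi$.
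\end{proof}

\begin{remark}
If $c=1/R$, the map (\ref{hat}) tends to the identity as $R\to0$. This is the 4D
limit, for every rank. In the setting of Remark \ref{rem-crystal},
\[
 \hat f=-\frac{\log(1-Rv)}R,\qquad
 \hat V=-R\hat f^2+\hbar\sum_{k\ge1}t_kq^{k/2}(1-Rv)^k .
\]
Expanding the last sum in powers of $v$ gives the binomial change of coupling
constants in \cite{T17}, apart from a rescaling and a half-step shift of the lattice.
The factor $\hat f$ shows why only a limit was available there: at finite $R$ one
must deform the 4D lattice.
\end{remark}

\section{Bilinear equations}

By Theorem \ref{thm-54} we may work with the 4D weights $W_{\bM}=W^0_{\bM}$. In this
section the variable is $v$ and the base points are $b_\alpha$. We write
$[x]=(x,x^2/2,x^3/3,\ldots)$.

The bilinear equations below need no assumption on the data. To pass to Lax operators
one divides by dual partition functions, and we then assume that their leading
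coefficients in $Q$ do not vanish at the origin of the small parameters. For $N=1$
this always holds, since there is one leading term. For $N>1$ it holds after generic
constants are added to the $V_\alpha$, since the leading terms then carry distinct
symbols $e^{c/\hbar}$.

\subsection{Cancellation of poles}

Let $O=\{m\mid m<-D\}$ for an integer $D$. Every identity will be checked up to a
fixed order in $Q$. We can therefore take $D$ large and restrict all sums to diagrams
containing $O$. Put
\[
 \Pi_{\bM}(\xi)=\prod_\alpha\prod_{m\in M_\alpha\setminus O}
 \bigl(\xi-g_\alpha(\hbar m)\bigr),\qquad
 \langle\Pi^{\pm1}\rangle_s=\sum_{n_1+\cdots+n_N=s}W_{\bM}\,\Pi_{\bM}(\xi)^{\pm1}.
\]
We expand $1/\Pi_{\bM}$ in powers of $g_\alpha(\hbar m)-b_\alpha\in\mathfrak m$. Its
coefficients are rational functions of $\xi$ with poles only at the $b_\alpha$. The
words ``rational'', ``polynomial'' and ``regular'' will always refer to such
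coefficients.

Let $\rho_{\beta,O}$ be the functional of $(O,f_\beta)$. Define the effective potential
near $\xi=b_\alpha$ by
\[
 U_\alpha(\xi)=V_\alpha(\xi)
 +2\mu_O\Bigl(\int_\xi^{g_\alpha(u)}K_\alpha(\xi,v)\,df_\alpha(v)\Bigr)
 +\sum_{\beta\ne\alpha}\rho_{\beta,O}\bigl(G_{\alpha\beta}(\xi,\cdot)\bigr).
\]

\begin{lemma}\label{lem-add}
Adding $m\notin M_\alpha$ to $M_\alpha$ multiplies $W_{\bM}$ by
\[
 \gamma_m\,g_\alpha'(\hbar m)\,\Pi_{\bM}(\xi)^2\,e^{U_\alpha(\xi)/\hbar},\qquad
 \xi=g_\alpha(\hbar m),
\]
where $\gamma_m=Q^m\bigl(\hbar^{m+D-1/2}(m+D-1/2)!\bigr)^{-2}$.
\end{lemma}

\begin{proof}
Let $m_1>m_2>\cdots$ be the elements of $M_\alpha\setminus O$. There are
$n_\alpha+D$ of them, and
\[
 \frac{\dim\lambda_\alpha}{|\lambda_\alpha|!}
 =\frac{\prod_{i<j}(m_i-m_j)}{\prod_i(m_i+D-1/2)!}.
\]
The new particle raises $|\lambda_\alpha|$ by $m-n_\alpha-1/2$ and $n_\alpha$ by $1$.
So $w_{M_\alpha}$ is multiplied by $\gamma_m\prod_i(\hbar m-\hbar m_i)^2$.

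For the exponential in (\ref{weight}), use (\ref{rho-add}) and (\ref{E-add}), and then
separate the contribution of $O$ by (\ref{mu2}). The potential and the diagrams $O$
give $e^{U_\alpha(\xi)/\hbar}$. The last term of (\ref{E-add}) gives
$e^{K_\alpha(\xi,\xi)}=g_\alpha'(\hbar m)$. Each $m_i$ gives
$(\xi-g_\alpha(\hbar m_i))^2/(\hbar m-\hbar m_i)^2$. Each
$m'\in M_\beta\setminus O$ with $\beta\ne\alpha$ gives $(\xi-g_\beta(\hbar m'))^2$.
\end{proof}

Now take second data $(\tilde f,\tilde V)$ at the same base points, and mark all
associated objects with a tilde. These data may depend on $\xi$. We require the
dependence to be polynomial, and to disappear when the small parameters vanish.

\begin{lemma}\label{lem-poles}
Let $A(\xi)$ and $B(\xi)$ be rational and regular at every $b_\alpha$. Suppose that
near each $b_\alpha$
\[
 \tilde f_\alpha(\xi)=f_\alpha(\xi),\qquad
 A(\xi)=B(\xi)\,e^{(U_\alpha(\xi)-\tilde U_\alpha(\xi))/\hbar}.
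\]
Then, for all $s,s'\in\ZZ$,
\begin{equation}
 A\,\langle\Pi\rangle_s\,\langle\tilde\Pi^{-1}\rangle^{\sim}_{s'+1}
 -B\,\langle\Pi^{-1}\rangle_{s+1}\,\langle\tilde\Pi\rangle^{\sim}_{s'}
 \label{Omega}
\end{equation}
is regular at every $b_\alpha$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and an order in $Q$. Work in the ring of power series in the small
parameters over $\CC[[\xi-b_\alpha,\hbar]][\hbar^{-1}]$, with the symbols adjoined. In
this ring $u=f_\alpha(\xi)$ can replace $\xi$ as the coordinate. An element that
vanishes at $u=\hbar m$ is divisible by $u-\hbar m$.

We have $\xi=g_\alpha(u)=\tilde g_\alpha(u)$. Hence $\xi-g_\alpha(\hbar m)$ and
$\xi-\tilde g_\alpha(\hbar m)$ are both $u-\hbar m$ times a unit. At $u=\hbar m$ these
units equal $g'_\alpha(\hbar m)$ and $\tilde g'_\alpha(\hbar m)$. The factors of $\Pi$
and $\tilde\Pi$ with $\beta\ne\alpha$ are units. Thus the denominator of (\ref{Omega})
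is a finite product of distinct factors $u-\hbar m$, whose differences are units. It
suffices to show that the residue at each $u=\hbar m$ vanishes.

The polar terms of the first product have the form $(\bM,\bM'\cup\{m\})$, where $m$ is
added to the $\alpha$th diagram and $\bM,\bM'$ have total charges $s,s'$. By Lemma
\ref{lem-add}, the residue of this product is
\[
 \gamma_m\,A\,e^{\tilde U_\alpha/\hbar}\sum_{\bM,\bM'}
 W_{\bM}\tilde W_{\bM'}\Pi_{\bM}\tilde\Pi_{\bM'}\Big|_{\xi=g_\alpha(\hbar m)}.
\]
No condition on $m$ is needed in this sum, because terms with $m\in M_\alpha$ or
$m\in M'_\alpha$ vanish. The pairs $(\bM\cup\{m\},\bM')$ in the second product give the
same expression with $Be^{U_\alpha/\hbar}$ in place of $Ae^{\tilde U_\alpha/\hbar}$.
The two residues cancel.
\end{proof}

\subsection{Extended Toda hierarchy}

Fix arbitrary data $(f^\circ,V^\circ)$. Introduce new small parameters through
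\[
 S_\alpha(v)=\sum_{k\ge0}S_{\alpha k}v^k\quad(1\le\alpha\le N),\qquad
 T(v)=\sum_{k\ge1}T_kv^k .
\]
For $\alpha\ne\beta$ define a germ at $b_\alpha$ by
\[
 I_{\alpha\beta}[S](v)=\bigl(S(v)-S(b_\beta)\bigr)G_{\alpha\beta}(v,b_\beta)
 -2\int_{b_\beta}^v\frac{S(v)-S(v')}{v-v'}\,dv'.
\]
It is linear in $S$ and vanishes if $S$ is constant. We set
\begin{equation}
\begin{gathered}
 f_\alpha=f^\circ_\alpha-S_\alpha,\qquad
 V_\alpha=V^\circ_\alpha+T+S_\alpha\log Q+\sum_{\beta\ne\alpha}I_{\alpha\beta}[S_\beta],\\
 C=\sum_\alpha\Bigl(\frac{f^\circ_\alpha(b_\alpha)^2-f_\alpha(b_\alpha)^2}2\log Q
 -\int_0^{b_\alpha}T\,dS_\alpha\Bigr),\\
 \tau_s(S,T)=e^{C/\hbar^2}Z^0_s(f,V).
\end{gathered}\label{tau}
\end{equation}
Here $\log Q$ is adjoined to the coefficients, and $e^{r\log Q}$ means $Q^r$ for
$r\in\frac12\ZZ$.

Take a second set of times $(S',T')$. With $H_k=1+1/2+\cdots+1/k$, put
\begin{gather*}
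 \delta_\alpha=S_\alpha-S'_\alpha,\qquad
 \tilde S_\alpha(v)=S'_\alpha(v)+\delta_\alpha(\xi),\\
 \theta=\frac{T(\xi)-T'(\xi)}2-\sum_\alpha\sum_{k\ge1}H_k\,\delta_{\alpha k}\,\xi^k .
\end{gather*}
Thus $\tilde S$ differs from $S'$ by a $\xi$-dependent translation of the variables
$S'_{\alpha0}$. The bilinear equation that we shall prove is
\begin{multline}
 \xi^{s-s'-1}e^{\theta/\hbar}\,\tau_s(S,T-\hbar[\xi^{-1}])\,
   \tau_{s'+1}(\tilde S,T'+\hbar[\xi^{-1}])\\
 -\xi^{s'-s-1}e^{-\theta/\hbar}\,\tau_{s+1}(S,T+\hbar[\xi^{-1}])\,
   \tau_{s'}(\tilde S,T'-\hbar[\xi^{-1}])\\
 \text{contains no negative powers of $\xi$.}\label{HQE}
\end{multline}

The extended Toda hierarchy \cite{CDZ} consists of the flows of a tridiagonal
difference operator $L$ in a variable $x$ generated by $(L^k)_+$ and
$2(L^k(\log L-H_k))_+$. Milanov \cite[Theorem 1.1 and Proposition 2.3]{Mil} proved that
its tau functions are characterized by Hirota equations. These are the equations
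(\ref{HQE}) for a single family $S$, with $x=S_0=S'_0$ and
$\tau_s(x)=\tau_0(x+\hbar s)$. To compare the notations, take $Q=1$ and
$\epsilon=\hbar$ in \cite{Mil}, put $q_{k,0}=k!\,S_k$ and $q_{k-1,1}=k!\,T_k$ for
$k\ge1$, and shift $x$ by $\hbar/2$. Moving the translation operator
$e^{\delta(\xi)\partial_x}$ in his equations to the right produces our $\tilde S$.

Let $(\tilde f,\tilde V)$ be the data (\ref{tau}) at the times $(\tilde S,T')$. Then
\begin{equation}
 f_\alpha(v)-\tilde f_\alpha(v)=\delta_\alpha(\xi)-\delta_\alpha(v),\label{f-diff}
\end{equation}
which vanishes at $v=\xi$. So the translation in Milanov's equations is exactly what
makes the two lattice coordinates agree at $\xi$, as Lemma \ref{lem-poles} requires. It
remains to compare the contributions of $O$.

\begin{lemma}\label{lem-sea}
There are polynomial series $J_\beta(\xi)$, which vanish when $S=S'$, such that
\begin{gather}
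 \mu_O\Bigl(\int_\xi^{g_\beta(u)}\!K_\beta(\xi,v)\,df_\beta
  -\int_\xi^{\tilde g_\beta(u)}\!\tilde K_\beta(\xi,v)\,d\tilde f_\beta\Bigr)=J_\beta,
  \label{sea1}\\
 (\rho_{\beta,O}-\tilde\rho_{\beta,O})\bigl(G_{\alpha\beta}(\xi,\cdot)\bigr)
  =2J_\beta-I_{\alpha\beta}[\delta_\beta](\xi),\label{sea2}\\
 (\rho_{\beta,O}-\tilde\rho_{\beta,O})(F_\xi)
  =J_\beta+\sum_{k\ge1}H_k\delta_{\beta k}\xi^k+\int_0^{b_\beta}F_\xi\,d\delta_\beta,
  \label{sea3}
\end{gather}
where $F_\xi(v)=\log(1-v/\xi)$. These identities hold near $\xi=b_\beta$,
$\xi=b_\alpha$ and $\xi=\infty$ respectively.
\end{lemma}

\begin{proof}
Drop the index $\beta$. Let $p(v)=\delta(\xi)-\delta(v)$ and $r(v)=p(v)/(\xi-v)$. Both
are polynomial in $\xi$ and $v$. Let $g_t$ be the inverse of $f_t=\tilde f+tp$. Its
coefficients are polynomials in $t$ and $\xi$, and $\partial_tg_t=-p(g_t)g_t'$. Define
\[
 J=\int_0^1\mu_O\Bigl(\int_\xi^{g_t(u)}r(v)\,dv\Bigr)dt .
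\]
Since $f_t(\xi)=f(\xi)$ for all $t$, (\ref{sea1}) follows by integrating
\[
 \partial_t\int_{f(\xi)}^u\log\frac{\xi-g_t(u')}{f(\xi)-u'}\,du'
 =\int_{f(\xi)}^ur(g_t(u'))\,g_t'(u')\,du'=\int_\xi^{g_t(u)}r\,dv .
\]
Next let $F$ be any germ at $b$ with $F'(v)=-1/(\xi-v)$. Integration by parts gives
\[
 \partial_t\int_b^{g_t(u)}F\,df_t=-F(g_t)p(g_t)+\int_b^{g_t(u)}F\,dp
 =-F(b)p(b)+\int_b^{g_t(u)}r\,dv .
\]
Therefore
\[
 (\rho_O-\tilde\rho_O)(F)=J-F(b)p(b)+\int_b^\xi r\,dv .
\]
The choice $F=\frac12G_{\alpha\beta}(\xi,\cdot)$ gives (\ref{sea2}). The choice
$F=F_\xi$ gives (\ref{sea3}), because
\[
 \int_0^bF_\xi\,d\delta=-F_\xi(b)p(b)-\int_0^br\,dv,\qquad
 \int_0^\xi r\,dv=\sum_{k\ge1}H_k\delta_k\xi^k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-ETH}
For every $N$ and all data $(f^\circ,V^\circ)$, the functions (\ref{tau}) satisfy
(\ref{HQE}) for all $s,s'\in\ZZ$. Moreover, the translation
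$S_{\alpha0}\to S_{\alpha0}+\hbar$ changes $\tau_s$ into $\tau_{s+1}$. Hence, for each
$\alpha$, $\tau_0$ is a tau function of the extended Toda hierarchy with space variable
$S_{\alpha0}$, ordinary times $T_k$ and logarithmic times $S_{\alpha k}$, $k\ge1$.
\end{theorem}

\begin{proof}
Put $\Theta=\frac12(T(\xi)-T'(\xi))+\sum_\beta J_\beta$. The shift
$T\to T\mp\hbar[\xi^{-1}]$ adds $\pm\hbar F_\xi$ to $T(v)$. By (\ref{rho-add}), it
multiplies a term $e^{C/\hbar^2}W_{\bM}$ of total charge $s$ by the power $\pm1$ of
\[
 \xi^{-s-ND}\,\Pi_{\bM}(\xi)\,\exp\frac1\hbar\sum_\beta
 \Bigl(\rho_{\beta,O}(F_\xi)-\int_0^{b_\beta}F_\xi\,dS_\beta\Bigr).
\]
By (\ref{sea3}), the expression in (\ref{HQE}) is therefore the expansion at
$\xi=\infty$ of (\ref{Omega}), with $A=e^{\Theta/\hbar}$ and $B=e^{-\Theta/\hbar}$,
multiplied by the polynomial series $e^{(C+\tilde C)/\hbar^2}$. It is rational, and its
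finite poles can lie only at the $b_\alpha$.

Since $\tilde S_\alpha(\xi)=S_\alpha(\xi)$, we have
\[
 V_\alpha(\xi)-\tilde V_\alpha(\xi)
 =T(\xi)-T'(\xi)+\sum_{\beta\ne\alpha}I_{\alpha\beta}[\delta_\beta](\xi).
\]
Together with (\ref{sea1}) and (\ref{sea2}), this gives
$U_\alpha-\tilde U_\alpha=2\Theta$ for every $\alpha$. By (\ref{f-diff}) and Lemma
\ref{lem-poles} there are no finite poles. This proves (\ref{HQE}).

Now translate $S_{\alpha0}$ by $\hbar$. The change of $f_\alpha$ replaces $M_\alpha$ by
$M_\alpha+1$ in all the functionals. The change of $V_\alpha$ adds
$(n_\alpha+1-f_\alpha(b_\alpha)/\hbar)\log Q$ to the exponent, by (\ref{rho1}). The
change of $C$ adds $(f_\alpha(b_\alpha)/\hbar-1/2)\log Q$. The resulting factor
$Q^{n_\alpha+1/2}$ is $w_{M_\alpha+1}/w_{M_\alpha}$, so $\tau_s$ becomes $\tau_{s+1}$.
The last assertion follows from Milanov's theorem on setting $S'_\beta=S_\beta$ for
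$\beta\ne\alpha$.
\end{proof}

\begin{remark}\label{rem-span}
A polynomial can have any prescribed finite jets at $b_1,\ldots,b_N$. The flows of
Theorem \ref{thm-ETH} therefore move every finite jet of the $2N$ germs
$f_\alpha,V_\alpha$ in every direction. By Theorem \ref{thm-54}, the theorem applies
equally to the 5D functions $Z^R_s(f,V-\hbar sRy)$. The Toda theorems of \cite{NT,T17}
are the case $N=1$, $S=0$, with the data of Remark \ref{rem-crystal}.
\end{remark}

\subsection{Ablowitz--Ladik hierarchy}

Without the term $-\hbar sRy$, the 5D model leads to another hierarchy. Let $R\ne0$ and
$v=-e^{-Ry}/R$. Write $t(x)=\sum_{k\ge1}t_kx^k$, and similarly for $\bar t$. For
arbitrary 5D data $(f,V)$, define
\[
 \tau^{\mathrm{AL}}_s(t,\bar t)=(-R^2)^{s(s-1)/2}\,
 Z^R_s\bigl(f,\,V+t(v)-\bar t(v^{-1})\bigr).
\]
Tau functions of the 2D Toda hierarchy \cite{UT} are characterized by
\begin{multline}
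 \res\,\xi^{s-s'-1}e^{(t-t')(\xi)/\hbar}\,
 \tau_s(t-\hbar[\xi^{-1}],\bar t)\,\tau_{s'+1}(t'+\hbar[\xi^{-1}],\bar t')\\
 =\res\,\xi^{s-s'-1}e^{(\bar t-\bar t')(\xi^{-1})/\hbar}\,
 \tau_{s+1}(t,\bar t-\hbar[\xi])\,\tau_{s'}(t',\bar t'+\hbar[\xi]),\label{2DToda}
\end{multline}
where $\res$ is the coefficient of $\xi^{-1}$. The wave functions
\[
 \Psi_s=\xi^se^{t(\xi)/\hbar}\frac{\tau_s(t-\hbar[\xi^{-1}],\bar t)}{\tau_s},\qquad
 \bar\Psi_s=\xi^se^{\bar t(\xi^{-1})/\hbar}\frac{\tau_{s+1}(t,\bar t-\hbar[\xi])}{\tau_s}
\]
determine the Lax operators by $L_1\Psi=\xi\Psi$ and $L_2\bar\Psi=\xi^{-1}\bar\Psi$. The
Ablowitz--Ladik hierarchy is the reduction \cite{BCR}, \cite[Section 2.2]{BCRR}
\begin{equation}
 L_1=\mathsf B^{-1}\mathsf A,\quad L_2=\mathsf A^{-1}\mathsf B,\qquad
 \mathsf A=e^{\partial_s}+\mathsf a_s,\quad \mathsf B=1+\mathsf b_se^{-\partial_s}.
 \label{AL}
\end{equation}

\begin{theorem}\label{thm-AL}
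$\tau^{\mathrm{AL}}_s$ satisfies (\ref{2DToda}), and its Lax operators have the form
(\ref{AL}).
\end{theorem}

\begin{proof}
Let $\langle\,\cdot\,\rangle_{s,j}$ denote the sum of charge $s$ for the 4D data
\[
 \bigl(\hat f,\ \hat V+t(v)-\bar t(v^{-1})+\hbar jRy\bigr),
\]
and put $Z_{s,j}=\langle1\rangle_{s,j}$. By Theorem \ref{thm-54},
$\tau^{\mathrm{AL}}_s=(-R^2)^{s(s-1)/2}Z_{s,s}$. We have $e^{-Ry}=-Rv$, and
\[
 \xi-v=\xi(1-v/\xi)=R^{-1}e^{-Ry}(1-\xi/v).
\]
So (\ref{rho-add}) gives the expansions
\begin{equation}
 \langle\Pi^{\pm1}\rangle_{s,j}=
 \begin{cases}
 (\xi^s\Sigma_\infty)^{\pm1}Z_{s,j}(t\mp\hbar[\xi^{-1}],\bar t)&\text{at }\xi=\infty,\\
 (R^{-s}\Sigma_0)^{\pm1}Z_{s,j\mp1}(t,\bar t\pm\hbar[\xi])&\text{at }\xi=0,
 \end{cases}\label{expansions}
\end{equation}
where $\Sigma_\infty(\xi)$ and $\Sigma_0(\xi)$ do not depend on $s,j,t,\bar t$.

Apply Lemma \ref{lem-poles} to the data with parameters $(j,t,\bar t)$ and
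$(j',t',\bar t')$. The lattice coordinates are equal, and the condition on $A,B$ reads
\[
 A/B=(-R\xi)^{j'-j}\,e^{((t-t')(\xi)-(\bar t-\bar t')(\xi^{-1}))/\hbar}.
\]
First take $j=s$, $j'=s'+1$ and $A=e^{(t-t')(\xi)/\hbar}$. Then (\ref{Omega}) is a
Laurent polynomial, so its coefficient of $\xi^{-1}$ can be computed at either $\infty$
or $0$. Its first product is regular at $0$, and its second is $O(\xi^{-2})$ at
$\infty$. By (\ref{expansions}) we obtain (\ref{2DToda}) for $Z_{s,s}$, with an extra
factor $(-R^2)^{s-s'}$ on the right. The prefactor of $\tau^{\mathrm{AL}}_s$ absorbs it.

For the reduction, put
\[
 p_s=\frac{\langle\Pi\rangle_{s,s}}{Z_{s,s}},\quad
 \chi_s=(-R\xi)^s\frac{\langle\Pi^{-1}\rangle_{s+1,s}}{Z_{s,s}},\quad
 \eta_s=(-R)^s\frac{Z_{s+1,s}}{Z_{s,s}}.
\]
By (\ref{expansions}), $p_s$ at $\infty$ and $\chi_s$ at $0$ are $\Psi_s$ and
$\bar\Psi_s$, up to factors independent of $s$. Lemma \ref{lem-poles}, with $j=s$,
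$j'=s'$ and equal times, shows that $C_{s,s'}=p_s\chi_{s'}-p_{s'}\chi_s$ is a Laurent
polynomial. If $s>s'$, it is $O(\xi^{s'})$ at $0$ and has leading term
$\eta_{s'}\xi^{s-1}$ at $\infty$. Hence
\[
 C_{s+1,s}=\eta_s\xi^s,\qquad C_{s+1,s-1}=\eta_{s-1}\xi^{s-1}(\xi-\mathsf a_s)
\]
for some $\mathsf a_s$ independent of $\xi$. Both $\psi=p$ and $\psi=\chi$ satisfy the
determinant identity
\[
 C_{s,s-1}\psi_{s+1}-C_{s+1,s-1}\psi_s+C_{s+1,s}\psi_{s-1}=0.
\]
This is $\mathsf A\psi=\xi\mathsf B\psi$ with $\mathsf b_s=-\eta_s/\eta_{s-1}$. It
follows that $\mathsf A=\mathsf BL_1$ and $\mathsf AL_2=\mathsf B$. The coefficient of
$e^{-\partial_s}$ in the last equation shows that $\mathsf a_s$ is invertible, and
(\ref{AL}) follows.
\end{proof}

\section{Gromov--Witten theory of $A_{N-1}$-fibrations}

\subsection{Targets and descendant potentials}

Let $Y$ be the minimal resolution of the $A_{N-1}$ singularity, with $Y=\CC^2$ for
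$N=1$. Its two-dimensional torus $\TT$ has fixed points $p_1,\ldots,p_N$. The tangent
weights at $p_\alpha$ are $w_\alpha$ and $\varepsilon-w_\alpha$, where
$w_{\alpha+1}=w_\alpha+\varepsilon$. The $(-2)$-curve $\mathsf E_\alpha$ joins $p_\alpha$
to $p_{\alpha+1}$ and has weight $w_\alpha$ at $p_\alpha$.

For $l\in\ZZ$, let $X=X_{N,l}$ be the bundle over $\CC\PP^1$ with fibre $Y$ and structure
group $\TT$ for which the characters $w_1$ and $\varepsilon$ define line bundles of
degrees $l-1$ and $-2$. This is a toric Calabi--Yau threefold. The section
$\mathsf C_\alpha$ given by $p_\alpha$ has normal bundle
\[
 \calO(l_\alpha-1)\oplus\calO(-l_\alpha-1),\qquad l_\alpha=l-2(\alpha-1),
\]
and $[\mathsf C_\alpha]-[\mathsf C_{\alpha+1}]=(l_\alpha-1)[\mathsf E_\alpha]$. Thus
$X_{1,0}$ is the resolved conifold and $X_{2,1}$ is local $\CC\PP^1\times\CC\PP^1$.

We consider the equivariant theory at $\varepsilon=0$, $w_1=1/R$. Let $\omega$ be the
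point class of $\CC\PP^1$. A general descendant insertion $\mathbf t(\psi)$ is given by
its restrictions
\[
 \mathbf t(\psi)|_{\mathsf C_\alpha}=\sum_{k\ge0}(t^0_{\alpha k}+t^1_{\alpha k}\,\omega)\psi^k .
\]
We write $q_{\alpha k}=t^0_{\alpha k}-\delta_{k1}$ and $x_\alpha=t^0_{\alpha0}$. The total
descendant potential is
\[
 \calD_X=\exp\sum_{g,n,\beta}\frac{g_s^{2g-2}\mathsf Q^\beta}{n!}
 \langle\mathbf t(\psi),\ldots,\mathbf t(\psi)\rangle^X_{g,n,\beta}.
\]
Its variables are matched with those of Section 2 by
\begin{equation}
\begin{gathered}
 g_s^2=-R^2\hbar^2,\quad \mathsf Q^{\mathsf E_\alpha}=e^{R(a_\alpha-a_{\alpha+1})},\quad
 \mathsf Q^{\mathsf C_\alpha}=(-1)^{l+1}R^2Qe^{c_\alpha},\\
 f_\alpha=-\sum_{k\ge0}q_{\alpha k}\frac{(y-a_\alpha)^k}{k!},\qquad
 V_\alpha=\sum_{k\ge0}t^1_{\alpha k}\frac{(y-a_\alpha)^{k+1}}{(k+1)!}.
\end{gathered}\label{dictionary}
\end{equation}
Here $c_1=0$ and $c_{\alpha+1}=c_\alpha-(l_\alpha-1)R(a_\alpha-a_{\alpha+1})$, as the
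homology relations require. We use the branch of $K_\alpha$ whose value at
$(a_\alpha,a_\alpha)$ is $0$ when $\mathbf t=0$.

\subsection{Rank one}

Let $N=1$ and $a_1=0$, and drop the index $\alpha$. Write
$\partial_k=\partial/\partial t^1_k$. Let $\calD_{\CC\PP^1}$ be the total descendant
potential of $\CC\PP^1$, with weights $\hbar^{2g-2}Q^d$. The next lemma is a formula of
the kind found by Nekrasov \cite{Nek09}, and we claim no novelty for it. The Appendix
proves it in our notation.

\begin{lemma}\label{lem-P1}
$\calD_{\CC\PP^1}=Z^0(f,V)$.
\end{lemma}

The weights depend on $t^1$ only through $\rho(V)$. Hence each weight is a joint
eigenfunction of the commuting operators
\begin{equation}
 P_0=t^0_0,\qquad P_i=\hbar^2\,i!\,\partial_{i-1}\quad(i\ge1),\label{P}
\end{equation}
and the eigenvalue of $P_i$ is $\rho(y^i)$, which is independent of $t^1$.

\begin{lemma}\label{lem-local}
$\calD_{X_{1,l}}=Z^R\bigl(f,\,V+lR\int_0^yf\,dy\bigr)$.
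\end{lemma}

\begin{proof}
The theory of $X_{1,l}$ is that of $\CC\PP^1$ twisted by the inverse equivariant Euler
classes of $\calO(l-1)$ and $\calO(-l-1)$, with weights $1/R$ and $-1/R$. In genus $g$ and
degree $d$, the leading term of the twisting class is
$(-R^2)^{1-g}((-1)^{l+1}R^{-2})^d$. The substitution (\ref{dictionary}) absorbs it. What
remains is $\exp\sum_{k\ge1}s_k\mathrm{ch}_k$ for each bundle, with $s_k=(-R)^k(k-1)!$ for
the first and $s_k=R^k(k-1)!$ for the second.

We apply the quantum Riemann--Roch theorem \cite[Theorem 1]{CG} to these two bundles. On a
curve, with $s_0=0$, it says that each bundle $\mathcal L$ acts on $\calD_{\CC\PP^1}$ by
\[
 \exp\sum_{m\ge1}\sum_{j=0}^1s_{2m-1+j}\frac{B_{2m}}{(2m)!}
 \bigl(\mathrm{ch}_j(\mathcal L)z^{2m-1}\bigr)^{\wedge},
\]
where the $B_{2m}$ are Bernoulli numbers. The dilaton-shifted argument is then multiplied
by the square root of the twisting class of the bundles themselves.

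The terms with $j=0$ cancel between the two bundles. The terms with $j=1$ add up to
$\sum_m(B_{2m}R^{2m}/m)\,\mathcal N_m$, where
\[
 \mathcal N_m=-(\omega z^{2m-1})^{\wedge}=\sum_{k\ge0}q_k\partial_{k+2m-1}
 -\frac{\hbar^2}2\sum_{i+j=2m-2}(-1)^i\partial_i\partial_j .
\]
On the other hand, (\ref{E-rho}) gives
\[
 E\Bigl(\frac{(y-y')^{2m}}{(2m)!}\Bigr)=\sum_{i+j=2m}(-1)^i\frac{\rho(y^i)\rho(y^j)}{i!\,j!}
 +2\sum_{k\ge1}q_k\frac{\rho(y^{2m+k})}{(2m+k)!}.
\]
By (\ref{P}), this is the eigenvalue of $2\hbar^2\mathcal N_m$ on $W^0_\lambda$. Since
\[
 \sum_{m\ge1}\frac{B_{2m}(Ry)^{2m}}{2m\,(2m)!}=\log\frac{\sigma(y)}y,
\]
the operator changes $W^0_\lambda$ into $W^R_\lambda$. Finally, the square root is
$1-lR\omega$. It replaces $t^1_k$ by $t^1_k-lRq_k$, which adds $lR\int_0^yf\,dy$ to $V$.
This proves the lemma for formal $R$. The coefficients of the logarithms of both sides are
polynomials in $R$, so it holds for all $R\ne0$.
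\end{proof}

\subsection{Higher rank}

Let $\calD_\alpha$ be the total descendant potential of the normal bundle of
$\mathsf C_\alpha$. Introduce the commuting operators
\[
 \calE_\alpha(z)=e^{za_\alpha}\sum_{k\ge0}\Bigl(q_{\alpha k}(-z)^{-k}
 +\hbar^2z^{k+1}\frac\partial{\partial t^1_{\alpha k}}\Bigr).
\]

\begin{lemma}\label{lem-glue}
As series in the Novikov variables,
\[
 \calD_X=\exp\Bigl(-\frac2{\hbar^2}\sum_{\alpha<\beta}\sum_{d\ge1}
 \frac{\calE_\alpha(dR)\,\calE_\beta(-dR)}d\Bigr)\prod_\alpha\calD_\alpha .
\]
\end{lemma}

\begin{proof}
We apply virtual localization \cite{GP} for the whole torus $\TT$, and specialize
afterwards. A fixed stable map consists of vertices and edges. A vertex is a stable map to
some $\mathsf C_\alpha$. It contributes an invariant of the normal bundle, which is regular
at $\varepsilon=0$. An edge is a cover of $\mathsf E_\alpha$ in one fibre, ramified only
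over the two fixed points. Up to automorphisms, edges of given degree over
$\mathsf E_\alpha$ are parametrized by the base. Their contributions are classes on
$\CC\PP^1$. They are obtained from the usual factors for $Y$ by replacing each character
with the equivariant first Chern class of its line bundle (see \cite{CGT} for localization
on toric bundles).

We recall the factors for $Y$. An edge of degree $d$ over $\mathsf E_\alpha$, with its
automorphisms, contributes
\begin{equation}
 \frac1d\,\frac{\prod_{|j|<d}(\varepsilon+jw_\alpha/d)}{\prod_{0<|j|\le d}(jw_\alpha/d)}
 =-\frac{\varepsilon}{d\,w_1^2}+O(\varepsilon^2).\label{edge}
\end{equation}
Consider an end of this edge, lying over the fixed point $p$. Its tangent weight is
$\varpi=\pm w_\alpha/d$. Let $e=-w_1^2+O(\varepsilon)$ be the Euler class of $T_pY$. The
end contributes $e/(\varpi-\psi)$ if it meets a vertex, $\mathbf t(-\varpi)$ if it is a
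marked point, and $\varpi$ if it is free. A node joining two edges directly contributes
$e/(\varpi+\varpi')$.

Group the edges into maximal chains of directly joined edges. Each edge has a simple zero
at $\varepsilon=0$. A direct node has a pole there only if it joins edges of the same degree
$d$ over consecutive curves $\mathsf E_{\alpha-1}$ and $\mathsf E_\alpha$. We call such a
node straight. Its factor is $ed/\varepsilon$, and the product of this with (\ref{edge}) is
$1+O(\varepsilon)$.

An open chain has one more edge than it has nodes. So it vanishes to order at least two,
unless all its nodes are straight. A closed chain has equally many edges and nodes, and it
must turn back at least twice. So it too vanishes to order at least two. The remaining
chains run with constant degree $d$ from $p_\alpha$ to $p_\beta$, where $\alpha<\beta$.
Apart from their two ends, they contribute $-\varepsilon/(dw_1^2)+O(\varepsilon^2)$.

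All edges of a chain lie in one fibre. In the product of its factors we must therefore
substitute $-2\omega$ for $\varepsilon$ and $1/R+(l-1)\omega$ for $w_1$. Since
$\omega^2=0$, only the chains just described survive, and they give the class
$2R^2\omega/d$. The factor $\omega$ annihilates all other multiples of $\omega$ at the
ends. Its push-forward by the diagonal is $\omega\otimes\omega$. So it puts one insertion
of $\omega$ at each end that meets a vertex, and it integrates to $1$ if there is no such
end.

The genus is counted by a factor $g_s^{-2}$ for each chain and $g_s^2$ for each end on a
vertex. At the two ends, $z=1/\varpi$ equals $dR$ and $-dR$. Since $g_s^2e=\hbar^2$, an end
on a vertex acts by $\hbar^2\sum_kz^{k+1}\partial/\partial t^1_{\alpha k}$. Marked and free
ends together give $\sum_kq_{\alpha k}(-z)^{-k}$. The Novikov weight of the chain is
$e^{dR(a_\alpha-a_\beta)}$, and $2R^2/g_s^2=-2/\hbar^2$. The two ends of a chain are
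distinguishable, so summing over all collections of chains gives the stated exponential.
\end{proof}

To state the result, put
\[
 \Gamma(y,y')=-2\sum_{d\ge1}\frac{e^{dR(y-y')}}d,\qquad
 \nu_\alpha(e^{zy})=e^{za_\alpha}\sum_{k\ge1}q_{\alpha k}(-z)^{-k}.
\]
We apply $\nu_\alpha$ to $\Gamma$ term by term. For $\alpha<\beta$, choose the branch
\begin{equation}
 G_{\alpha\beta}=\Gamma-R(y-y')-\log R^2.\label{branch}
\end{equation}
Define
\begin{align*}
 \Delta_\alpha(y)&=l_\alpha R\int_{a_\alpha}^yf_\alpha\,dy+c_\alpha f_\alpha
 +\sum_{\beta>\alpha}\bigl(\nu_\beta(\Gamma(y,\cdot))+Rx_\beta y\bigr)\\
 &\quad+\sum_{\beta<\alpha}\bigl(\nu_\beta(\Gamma(\cdot,y))-Rx_\beta y\bigr),\\
 \Delta_0&=\sum_\alpha c_\alpha\Bigl(\frac{x_\alpha^2}2+\frac{\hbar^2}{24}\Bigr)
 +\sum_{\alpha<\beta}\bigl((\nu_\alpha\otimes\nu_\beta)(\Gamma)+x_\alpha x_\beta\log R^2\bigr).
\end{align*}
The germs $\Delta=(\Delta_1,\ldots,\Delta_N)$ are linear in $f$, and $\Delta_0$ is a
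quadratic form in $f$ plus a constant.

\begin{theorem}\label{thm-GW}
Let $N\ge1$ and $l\in\ZZ$. For fixed genus, insertions and degree over the base, the sums
over fibre classes in $\log\calD_{X_{N,l}}$ converge when
$0<|\mathsf Q^{\mathsf E_\alpha}|<1$ for all $\alpha$. Under (\ref{dictionary}),
\[
 \calD_{X_{N,l}}=e^{\Delta_0/\hbar^2}\,Z^R(f,V+\Delta).
\]
\end{theorem}

\begin{proof}
Expand each $\calD_\alpha$ by Lemma \ref{lem-local}, with $Qe^{c_\alpha}$ in place of $Q$.
By (\ref{P}), $\calE_\alpha(z)$ acts on each term as multiplication by
$(\rho_\alpha+\nu_\alpha)(e^{zy})$. The operator in Lemma \ref{lem-glue} therefore
multiplies each term of $\prod_\alpha\calD_\alpha$ by
\[
 \exp\frac1{\hbar^2}\sum_{\alpha<\beta}
 \bigl((\rho_\alpha+\nu_\alpha)\otimes(\rho_\beta+\nu_\beta)\bigr)(\Gamma).
\]
Every coefficient of this exponent is a sum over $d$ of $e^{dR(a_\alpha-a_\beta)}$ times a
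Laurent polynomial in $d$. Also, the exponent differs from its value at the empty
partitions by a series with no negative powers of $\hbar$, by (\ref{rho-add}). This proves
the convergence.

Now insert (\ref{branch}) into $(\rho_\alpha\otimes\rho_\beta)(\Gamma)$ and use
$\rho_\alpha(1)=x_\alpha$. Rewrite $e^{c_\alpha|\lambda_\alpha|}$ by the identity
\[
 \hbar^2|\lambda_\alpha|=\rho_\alpha(f_\alpha)+x_\alpha^2/2+\hbar^2/24,
\]
which follows from (\ref{mu1}). The terms that are not already in (\ref{weight}) add up to
$\sum_\alpha\rho_\alpha(\Delta_\alpha)+\Delta_0$.
\end{proof}

Combining Theorems \ref{thm-54}--\ref{thm-GW}, we reach the following conclusion.

\begin{corollary}
For all $N$ and $l$, the function $e^{-\Delta_0/\hbar^2}\calD_{X_{N,l}}$ is the deformed 4D
$U(N)$ partition function $Z^0$, after a linear change of the dilaton-shifted descendant
variables. Its Fourier transform (\ref{Fourier}) gives a tau function of the extended Toda
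hierarchy and a tau function of the Ablowitz--Ladik hierarchy, for all values of the
descendant variables.
\end{corollary}

\begin{remark}
For the conifold $X_{1,0}$ with $a_1=0$, both $\Delta$ and $\Delta_0$ vanish. Theorem
\ref{thm-54} and Lemma \ref{lem-P1} then give the anti-diagonal theorem of \cite{XYZ} in a
different normalization. No sum occurs in (\ref{Fourier}), and $s$ simply translates the
coupling $t^0_0$ of the unit class. Theorem \ref{thm-AL} thus says that
$\calD_{X_{1,0}}$, times an elementary prefactor, is an Ablowitz--Ladik tau function whose
space direction is the unit class. Its Ablowitz--Ladik flows span all finite jets of the
descendants of $\omega$, and the descendants of the unit are governed by Theorem
\ref{thm-ETH}. This is the sense in which we obtain the conjecture of \cite{Brini}. The
melting crystal model of Remark \ref{rem-crystal} corresponds to $X_{1,1}$.
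\end{remark}

\section{Conclusion}

Letting the lattice of particle positions vary has two consequences.
\begin{itemize}
\item[1.] \emph{4D limit}: The radius of the fifth dimension becomes one deformation of the
lattice among many. The limit of \cite{T17} is thereby replaced by an identity that holds
for all $R$ and $N$. Its 5D side is the full descendant theory of $X_{N,l}$.
\item[2.] \emph{Bilinear equations}: Deformations of the lattice are the logarithmic flows.
One cancellation of poles gives both the extended Toda and the Ablowitz--Ladik hierarchies,
in every rank and with arbitrary potentials.
\end{itemize}

Our statements are formal in $Q$, $\hbar$ and the times, and we have not studied their
summability. They also use the self-dual background and the condition $\varepsilon=0$ in an
essential way. If $\varepsilon\ne0$, Hodge classes survive in Lemma \ref{lem-local} and all
chains contribute to Lemma \ref{lem-glue}. We do not treat that case. In particular, the
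Hodge-twisted diagonal theorem of \cite{XYZ} is not covered here.

\appendix

\section{Descendant potential of $\CC\PP^1$}

We prove Lemma \ref{lem-P1} from two results of Okounkov and Pandharipande
\cite[Theorems 1 and 3]{OP}. The first is the formula for the stationary sector,
\begin{equation}
 \calD_{\CC\PP^1}\big|_{t^0=0}=\sum_\lambda w_\lambda
 \exp\Bigl(\frac1\hbar\sum_{k\ge0}t^1_k\,[z^{k+1}]\,e_\lambda(z)\Bigr),\label{stationary}
\end{equation}
where $[z^{k+1}]$ extracts a coefficient. The second is the set of Virasoro constraints
$(\mathcal L_k+\mathcal M_k)\calD_{\CC\PP^1}=0$, $k\ge-1$. In the notation (\ref{P}), and
with $(j)_{k+1}=j(j+1)\cdots(j+k)$,
\begin{align*}
 \mathcal L_k&=\sum_{j\ge0}\Bigl((j)_{k+1}\,q_j\frac\partial{\partial t^0_{j+k}}
 +(j+1)_{k+1}\,t^1_j\frac\partial{\partial t^1_{j+k}}\Bigr),\\
 \hbar^2\mathcal M_k&=\sum_{i+j=k}P_iP_j
 +2\sum_{j\ge1}\frac{q_j}{(j-1)!}\Bigl(\sum_{r=j}^{j+k}\frac1r\Bigr)P_{j+k}
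 +\delta_{k,-1}t^0_0t^1_0 .
\end{align*}
Terms with negative indices are omitted. The $k$th constraint contains
$-(k+1)!\,\partial/\partial t^0_{k+1}$, and no other term of it lowers the degree in $t^0$.
So the constraints and (\ref{stationary}) determine $\calD_{\CC\PP^1}$.

At $t^0=0$ we have $f=y$, $K=0$ and $\rho_\lambda(e^{zy})=\hbar e_\lambda(z)-1/z$. Hence
$Z^0(f,V)$ reduces to (\ref{stationary}). It remains to show that each weight $W^0_\lambda$
satisfies the constraints.

The derivation $\mathcal L_k$ acts by
\[
 \mathcal L_kf=y^{k+1}f',\qquad \mathcal L_kV=y^{k+1}V'-\delta_{k,-1}t^1_0,\qquad
 \mathcal L_kg=-g^{k+1}.
\]
Write $\rho(V)=\mu_\lambda(\int_{f(0)}^uV(g(u'))\,du')$. The variation of the lower limit
contributes nothing, because $V(0)=0$. So
\[
 \mathcal L_k\,\rho(V)=-\delta_{k,-1}t^1_0\,\rho(1)=-\delta_{k,-1}t^0_0t^1_0 .
\]
In the variables $u,u'$, the kernel $K$ is $\log((g(u)-g(u'))/(u-u'))$. Its variation is
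$-\sum_{i+j=k}g(u)^ig(u')^j$. By (\ref{E-rho}),
\begin{align*}
 \mathcal L_kE(K)&=-\sum_{i+j=k}\rho(y^i)\rho(y^j)
 +2\rho\Bigl(\int_0^y\sum_{i+j=k}y^i(y')^j\,df(y')\Bigr)\\
 &=-\sum_{i+j=k}\rho(y^i)\rho(y^j)
 -2\sum_{j\ge1}\frac{q_j}{(j-1)!}\Bigl(\sum_{r=j}^{j+k}\frac1r\Bigr)\rho(y^{j+k}).
\end{align*}
Since $P_i$ acts on $W^0_\lambda$ by $\rho(y^i)$, these two formulae give
$\mathcal L_kW^0_\lambda=-\mathcal M_kW^0_\lambda$. This proves Lemma \ref{lem-P1}.

\end{document}
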